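\documentclass{amsart}

\usepackage[left=4cm, right=4cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\art}[1]{\mathbf{Art}_{#1}}
\newcommand{\sets}{\mathbf{Set}}
\newcommand{\LD}[1]{\mathrm{LD}_{#1}}
\newcommand{\pow}[1]{\llbracket #1 \rrbracket}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\tC}{\widetilde{C}}
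\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ob}{ob}

\title[A short proof of the logarithmic BTT theorem]{A short proof of the logarithmic Bogomolov--Tian--Todorov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the unobstructedness of proper log smooth saturated log Calabi--Yau spaces from a dimension count in a \v{C}ech complex.
\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold with trivial canonical bundle has a smooth Kuranishi space. This is the theorem of Bogomolov, Tian and Todorov (BTT) \cite{Bog,Tia,Tod}. For smooth proper varieties in characteristic $0$ there are algebraic proofs, by $T^1$-lifting \cite{Ran,Kaw} and by differential graded Lie algebras \cite{IM}. Both start from Hodge--de Rham degeneration. This note gives a short and elementary route from the same starting point to the logarithmic version of the theorem.

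Let $k$ be a field of characteristic $0$ and $Q$ a sharp toric monoid. Write $k\pow{Q}$ for the completed monoid algebra, and $\art{k\pow{Q}}$ for the category of Artinian local $k\pow{Q}$-algebras with residue field $k$. For $A$ in this category, $\Spec(Q \to A)$ is a thickening of the log point $S_0 = \Spec(Q \to k)$. Given a log smooth morphism $X_0 \to S_0$, let $\LD{X_0/S_0}(A)$ be the set of its log smooth liftings to $\Spec(Q \to A)$, up to isomorphism. This defines F.~Kato's functor \cite{FK}
\[
\LD{X_0/S_0} : \art{k\pow{Q}} \longrightarrow \sets .
\]
Such a functor is \emph{smooth} if it takes surjections to surjections. We reprove the following result.

\begin{thm}[{Felten--Petracci \cite[Theorem~1.1]{FP}}] \label{main}
Let $k$, $Q$ and $S_0$ be as above, and let $X_0 \to S_0$ be proper, log smooth and saturated, of relative dimension $d$. Suppose that $\omega_{X_0/S_0} = \Omega^d_{X_0/S_0}$ is isomorphic to $\cO_{X_0}$. Then $\LD{X_0/S_0}$ is smooth.
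\end{thm}

The proof in \cite{FP} treats $Q = 0$ by showing that a Thom--Whitney dg Lie algebra is homotopy abelian. For $Q \neq 0$ it relies on the method of Chan--Leung--Ma \cite{CLM} (see also \cite{FFR,Fel22}). There one glues resolutions of polyvector fields into a curved Batalin--Vilkovisky algebra and solves a Maurer--Cartan equation in it. A full algebraic account of this method is given in Felten's book \cite{Fel25}; see \cite[\S1.3]{FZ} for a recent summary.

Our argument uses no Lie algebras, Thom--Whitney resolutions or Maurer--Cartan equations, and it is the same for all $Q$. In \S\ref{sec:algebra} we see that it is enough to lift a deformation from $k[t]/(t^n)$ to $k[t]/(t^{n+1})$. Local liftings exist, and their failure to glue is a \v{C}ech $2$-cocycle $\theta$ of log vector fields. The rest of the proof, in \S\ref{sec:proofs}, has three steps.
\begin{enumerate}
\item Although the local liftings may not glue, their \v{C}ech--de Rham cochains form a complex $C$, once contraction with $t^n\theta$ is included in the differential.
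\item The complex $C$ has a connection with nilpotent residue. So its cohomology has $n+1$ times the dimension of the de Rham cohomology of $X_0/S_0$.
\item By Hodge--de Rham degeneration, this is possible only if contraction with $[\theta]$ is zero on Hodge cohomology. Contracting with a volume form gives $[\theta] = 0$.
\end{enumerate}
Apart from the foundations of log geometry and of log smooth deformations, we quote one result: degeneration over the standard log point (Theorem~\ref{degeneration}), due to Illusie--Kato--Nakayama \cite{IKN}. It concerns the central fiber alone, and the earlier proofs need it too.

Several of the ideas have precedents. The closest is \cite{CLM}, where a de Rham differential on a Thom--Whitney complex is corrected by a contraction, and the resulting cohomology is shown to be free. Steps (1) and (2) are an elementary counterpart of this. What we add is that ordinary \v{C}ech cochains suffice if one works with a single small extension, and that the count in step (3) then replaces the whole Batalin--Vilkovisky argument. The differential of $C$ is a simple instance of a twisting cochain \cite{TT}, and $C$ is modeled on log crystalline cohomology, which we do not use. The way from nilpotent residues to freeness goes back to Katz \cite{Katz} and Steenbrink \cite{Ste}, and it is also taken in \cite{KN,FFR}. The count extends that of Deligne \cite[\S5]{Del}. Its conclusion, Theorem~\ref{kodaira}, is a logarithmic form of the Kodaira principle of \cite{Cle,Man}. In characteristic $p$ and without log structures, Brantner--Taelman \cite{BT} obtain unobstructedness from degeneration and torsion-freeness of crystalline cohomology, using derived period maps; see also \cite{Zou} and the references there.

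\subsection{Applications}

We recall two special cases from \cite[\S1.1]{FP}. For $Q = 0$, the theorem shows that a smooth proper variety with a simple normal crossing anticanonical divisor has unobstructed locally trivial deformations as a pair. For $Q = \NN$ and $k$ algebraically closed, it applies to proper d-semistable normal crossing schemes with trivial dualizing sheaf. Kawamata--Namikawa \cite{KN} had treated these under additional vanishing hypotheses.

\subsection{Generalizations}

The Calabi--Yau condition enters only in the last lines of the proof. Thus $\LD{X_0/S_0}$ is smooth whenever no non-zero element of $H^2(X_0,\Theta_{X_0/S_0})$ acts trivially on Hodge cohomology by contraction. A covering argument also answers the question about torsion canonical bundles raised in \cite[\S3.3]{FP}.

\begin{cor} \label{torsion}
In Theorem~\ref{main} it is enough to assume that $\omega_{X_0/S_0}^{\otimes e} \cong \cO_{X_0}$ for some $e \geq 1$.
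\end{cor}

We do not address the other results obtained with dg Lie methods, such as homotopy abelianity \cite{FP} or unobstructedness in the presence of log singularities \cite{Fel25}.

\subsection*{Notation and conventions}
Log schemes are fine and saturated, with log structures in the \'etale topology, and $\Spec k$ has the trivial log structure. Saturated morphisms are integral by definition. All differential forms are logarithmic, $\Theta$ is the dual of $\Omega^1$, and $\ctr$ denotes contraction. The monomial attached to an element $p$ of a monoid is $z^p$. We put
\[
A_n = k[t]/(t^{n+1}), \qquad T_n = \Spec(\NN \to A_n,\ 1 \mapsto t).
\]
For a complex of $k$-vector spaces, or a coherent sheaf on a proper $k$-scheme, $h(-)$ is the sum of the $k$-dimensions of all cohomology groups. If $0 \to K' \to K \to K'' \to 0$ is exact and $h(K')$, $h(K'')$ are finite, then
\begin{equation} \label{subadditive}
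h(K) \leq h(K') + h(K''),
\end{equation}
with equality if and only if all connecting homomorphisms vanish.

\section{Arcs, deformation functors and connections} \label{sec:algebra}

\subsection{Monomial arcs}

\begin{definition}
A \emph{weight} on a sharp toric monoid $P$ is a homomorphism $w : P \to \NN$ with $w^{-1}(0) = \{0\}$. It defines a local homomorphism
\[
\varphi_w : k\pow{P} \longrightarrow k\pow{t}, \qquad z^p \longmapsto t^{w(p)}.
\]
We write $A_n^w$ for $A_n$ regarded as a $k\pow{P}$-algebra through $\varphi_w$.
\end{definition}

\begin{lemma} \label{arcs}
For every non-zero $f \in k\pow{P}$ there is a weight $w$ with $\varphi_w(f) \neq 0$.
\end{lemma}

\begin{proof}
As $k[P]$ is Noetherian, the support of $f$ has distinct elements $p_1, \dots, p_s$ such that it is contained in $\bigcup_i (p_i + P)$. The weights are the lattice points in the interior of the dual cone of $P$. This interior is non-empty because $P$ is sharp. Avoiding finitely many hyperplanes, we find a weight $w$ for which the $w(p_i)$ are distinct. Then $w$ attains its minimum on the support of $f$ exactly once, so $\varphi_w(f) \neq 0$.
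\end{proof}

\subsection{Deformation functors}

Let $\Lambda = k\pow{Q}$, and let $F : \art{\Lambda} \to \sets$ be a functor such that $F(k)$ is a point. A \emph{hull} of $F$ \cite{Sch} is a Noetherian complete local $\Lambda$-algebra $R$ with residue field $k$, together with a map $\Hom_\Lambda(R,-) \to F$ which is bijective on tangent spaces and smooth. The last condition means that
\[
\Hom_\Lambda(R,A') \longrightarrow \Hom_\Lambda(R,A) \times_{F(A)} F(A')
\]
is surjective whenever $A' \to A$ is. In particular, $\Hom_\Lambda(R,A) \to F(A)$ is always surjective. The next statement is a variant of the usual curvilinear criterion; compare \cite{Kaw,FM} and \cite[\S2]{FP}.

\begin{proposition} \label{criterion}
Suppose that $F$ has a hull, and that $F(A_n^w) \to F(A_{n-1}^w)$ is surjective for all weights $w$ on $Q$ and all $n \geq 1$. Then $F$ is smooth.
\end{proposition}

\begin{proof}
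Write the hull as $R = B/J$, where $B = \Lambda\pow{x_1, \dots, x_r} = k\pow{Q \oplus \NN^r}$ and $r$ is minimal. Then $J \subseteq \frakm_\Lambda B + \frakm_B^2$. It suffices to prove that $J = 0$.

Suppose not. Lemma~\ref{arcs} gives a weight $u$ on $Q \oplus \NN^r$ with $\varphi_u(J) \neq 0$. Let $w = u|_Q$, and let $n \geq 1$ be the least order of vanishing of an element of $\varphi_u(J)$. Let $\varphi : B \to A_n^w$ be the reduction of $\varphi_u$. Then $\varphi(J) \neq 0$, while $\varphi$ induces a map $R \to A_{n-1}^w$. By the hypothesis and the definition of a hull, this map lifts to $A_n^w$. So there is a $\Lambda$-algebra homomorphism $\psi : B \to A_n^w$ with $\psi(J) = 0$ and $\psi \equiv \varphi$ modulo $t^n$.

The difference $\Delta = \varphi - \psi$ takes values in $t^n A_n$, which is killed by $t$. It is $\Lambda$-linear and satisfies $\Delta(ab) = \Delta(a)\varphi(b) + \psi(a)\Delta(b)$. Hence it vanishes on $\frakm_\Lambda B + \frakm_B^2$. This gives $\varphi(J) = \psi(J) = 0$, a contradiction.
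\end{proof}

\subsection{Complexes with a connection}

\begin{lemma} \label{free}
Let $C$ be a complex of free $A_n$-modules with $h(C/tC) < \infty$. Let $\nabla : C \to C$ be a $k$-linear chain map with $\nabla t = t(\nabla + 1)$. If the induced endomorphism $N$ of $H^\bullet(C/tC)$ is nilpotent, then $h(C) = (n+1)\, h(C/tC)$.
\end{lemma}

\begin{proof}
For $0 \leq i \leq n$, multiplication by $t^i$ identifies $C/tC$ with $t^iC/t^{i+1}C$, and $\nabla$ acts on the cohomology of the latter as $N + i$. For $1 \leq j \leq n$ consider
\[
0 \longrightarrow t^jC/t^{j+1}C \longrightarrow C/t^{j+1}C \longrightarrow C/t^jC \longrightarrow 0 .
\]
The operator $\nabla - j$ is nilpotent on the cohomology of the left term. It is bijective on that of the right term by the five lemma, since $N + i - j$ is invertible for $0 \leq i < j$ in characteristic $0$. The connecting homomorphisms commute with $\nabla - j$, so they vanish. Thus $h(C/t^{j+1}C) = h(C/t^jC) + h(C/tC)$.
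\end{proof}

\section{Proofs} \label{sec:proofs}

\subsection{Log smooth liftings} \label{sec:liftings}

We collect the standard facts that we need. A log smooth saturated morphism is flat with reduced fibers, and its sheaf $\Omega^1$ is locally free of finite rank. Any base change of it is again log smooth and saturated, has the ordinary fiber product as underlying scheme, and has the pull-back of $\Omega^1$ as its sheaf of differentials. See \cite[1.7, 3.10, 4.5]{KK} and \cite[\S II.2, Theorem~II.4.2]{Tsu}. An infinitesimal log smooth lifting of such a morphism is saturated, since the ghost sheaves do not change. If $X_0 \to S_0$ is proper, log smooth and saturated, then $\LD{X_0/S_0}$ has a hull \cite[Theorem~8.7]{FK}.

Let $w$ be a weight on $Q$, let $n \geq 1$, and let $X \to \Spec(Q \to A_{n-1}^w)$ be proper, log smooth and saturated, with central fiber $X_0$. By \cite[3.9, 3.14]{KK}, every affine open subset of $X$ has a log smooth lifting to $\Spec(Q \to A_n^w)$, unique up to isomorphism. The automorphisms of a lifting correspond to the sections $\theta$ of $\Theta_{X_0/S_0}$. The automorphism attached to $\theta$ acts on functions $a$ and on sections $m$ of the log structure by
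\begin{equation} \label{automorphism}
a \longmapsto a + t^n (\theta \ctr \dd a), \qquad m \longmapsto m \cdot \bigl(1 + t^n (\theta \ctr \dlog m)\bigr).
\end{equation}

Choose a finite, totally ordered affine open cover $\{U_i\}$ of $X$, and liftings $U_i'$. All intersections $U_{i_0 \dots i_q}$ are affine. For $i < j$ choose an isomorphism of liftings $U_i'|_{U_{ij}} \to U_j'|_{U_{ij}}$, and let $g_{ij}$ denote pull-back along it. For $i < j < l$, the automorphism $g_{ij}g_{jl}g_{il}^{-1}$ is attached to a section $\theta_{ijl}$ of $\Theta_{X_0/S_0}$ over $U_{ijl}$. These sections form a \v{C}ech cocycle. Its class
\[
\ob(X) \in H^2(X_0, \Theta_{X_0/S_0})
\]
is independent of the choices, and it vanishes if and only if $X$ lifts to $\Spec(Q \to A_n^w)$. Taking $Q = \NN$ and $w = \mathrm{id}$, we may apply all this to $T_{n-1} \subset T_n$.

\subsection{Nilpotence of the residue}

Put $\tau = \dlog t$, and let $V \to T_n$ be log smooth, with $n \geq 0$ and central fiber $V_0$. We have $\dd(t^j) = jt^j\tau$. Hence $\Omega^1_{T_n/k}$ is free on $\tau$, the ideals $t^j\Omega^\bullet_{V/k}$ are stable under $\dd$, and $\Omega^\bullet_{V/k}/t\Omega^\bullet_{V/k} = \Omega^\bullet_{V_0/k}$. By \cite[3.12]{KK}, the sheaf $\Omega^1_{V/k}$ is a locally split extension of $\Omega^1_{V/T_n}$ by the free module $\cO_V\tau$. Taking exterior powers gives an exact sequence of complexes
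\begin{equation} \label{absolute}
0 \longrightarrow \Omega^\bullet_{V/T_n}[-1] \xrightarrow{\ \tau \wedge\ } \Omega^\bullet_{V/k} \longrightarrow \Omega^\bullet_{V/T_n} \longrightarrow 0 .
\end{equation}

\begin{lemma} \label{nilpotent}
Let $Y_0 \to T_0$ be proper, log smooth and saturated. Then the connecting homomorphism of \eqref{absolute} is a nilpotent endomorphism $N$ of $\HH^\bullet(Y_0, \Omega^\bullet_{Y_0/T_0})$.
\end{lemma}

\begin{proof}
The terms of the complexes are coherent, so we may use the \'etale topology. The sequence \eqref{absolute} defines an endomorphism $N$ of $\Omega^\bullet_{Y_0/T_0}$ in the derived category. It acts on the cohomology sheaves $\cH^b$ and on the spectral sequence $H^a(Y_0,\cH^b) \Rightarrow \HH^{a+b}(Y_0, \Omega^\bullet_{Y_0/T_0})$. As $Y_0$ is quasi-compact, it is enough to show that $N$ is nilpotent on $\cH^b$ locally on $Y_0$.

By the chart criterion \cite[3.5]{KK}, we can cover $Y_0$ by affine \'etale opens $U$ with a strict \'etale map to $\Spec(P \to k[P]/(z^\rho))$. Here $P$ is a fine monoid and $\rho \in P$ is the image of $1 \in \NN$. Then $\Omega^1_{U/k} = \cO_U \otimes_\ZZ P^{\mathrm{gp}}$ and $\tau = \dlog \rho$.

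Let $\cI_1, \dots, \cI_r$ be the ideal sheaves of the irreducible components of $U$. Their intersection is zero because $U$ is reduced. The set $F_i = \{p \in P \mid z^p \notin \cI_i\}$ is a face of $P$ that does not contain $\rho$. Every face of a fine monoid is the zero set of a homomorphism to $\NN$ \cite[\S I.2.2]{Ogu}. So there is a homomorphism $v_i : P^{\mathrm{gp}} \to \QQ$ with $v_i(F_i) = 0$ and $v_i(\rho) = 1$. Regard $v_i$ as a log vector field on $U$ over $k$, and let
\[
L_i\alpha = \dd(v_i \ctr \alpha) + v_i \ctr \dd\alpha
\]
be its Lie derivative on $\Omega^\bullet_{U/k}$. This is a derivation, and for all $p \in P$ we have
\[
L_i(\dlog p) = 0, \qquad L_i(z^p) = v_i(p)z^p \in \cI_i .
\]
By \'etaleness, a $k$-derivation from $\cO_U$ to an $\cO_U$-module is zero if it kills every $z^p$. Applied to $L_i$ modulo $\cI_i$ and to $[L_i,L_j]$, this shows that $L_i(\cO_U) \subseteq \cI_i$ and that the $L_i$ commute on $\cO_U$. Hence $L_1 \cdots L_r$ maps $\cO_U$ into $\bigcap_i \cI_i = 0$. Since the $L_i$ kill the forms $\dlog p$, we get $L_1 \cdots L_r = 0$ on $\Omega^\bullet_{U/k}$.

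Each $L_i$ commutes with $\dd$ and kills $\tau$, so it acts on $\cH^b|_U$. A section of $\cH^b$ is locally represented by an absolute form $\alpha$ with $\dd\alpha = \tau \wedge \beta$, and then $N[\alpha] = [\beta]$. From $v_i \ctr \tau = 1$ we obtain
\[
L_i\alpha = \beta + \dd(v_i \ctr \alpha) - \tau \wedge (v_i \ctr \beta).
\]
So every $L_i$ acts on $\cH^b|_U$ as $N$, and $N^r = 0$ there.
\end{proof}

\subsection{The \v{C}ech--de Rham complex of the local liftings} \label{sec:complex}

Let $n \geq 1$, and let $Y \to T_{n-1}$ be proper, log smooth and saturated, with central fiber $Y_0$. Choose $U_i'$, $g_{ij}$ and $\theta_{ijl}$ as in \S\ref{sec:liftings}. Write $\Omega_i^\bullet = \Omega^\bullet_{U_i'/k}$ for the complex of \emph{absolute} forms on $U_i'$.

A local section $\theta$ of $\Theta_{Y_0/T_0}$ can be contracted with absolute forms on $Y_0$, and $\theta \ctr \tau = 0$. For any two indices $i,j$, let $\iota_\theta$ denote the composition
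\[
\Omega_j^p \longrightarrow \Omega^p_{Y_0/k} \xrightarrow{\ \theta \ctr\ } \Omega^{p-1}_{Y_0/k} \xrightarrow{\ t^n\ } \Omega_i^{p-1},
\]
on the open set where it is defined. Each gluing map $g$ is $A_n$-linear and is the identity modulo $t$. Since moreover $n \geq 1$, we have
\begin{equation} \label{absorb}
g\,\iota_\theta = \iota_\theta = \iota_\theta\, g, \qquad \iota_\theta\,\iota_{\theta'} = 0 .
\end{equation}

The automorphism \eqref{automorphism} acts on $\Omega_i^\bullet$ as $1 + \dd\iota_\theta + \iota_\theta\dd$. Indeed, $\dd\iota_\theta + \iota_\theta\dd$ is a derivation with values in the square-zero ideal $t^n\Omega_i^\bullet$, so both maps are algebra homomorphisms. Both send a function $a$ to $a + \iota_\theta\dd a$ and a form $\dlog m$ to $\dlog m + \dd\iota_\theta \dlog m$, and such sections generate $\Omega_i^\bullet$ \'etale locally. In view of \eqref{absorb}, the definition of $\theta_{ijl}$ therefore gives
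\begin{equation} \label{cartan}
g_{ij}g_{jl} - g_{il} = \dd\,\iota_{\theta_{ijl}} + \iota_{\theta_{ijl}}\dd .
\end{equation}

Now set
\[
\tC^{p,q} = \prod_{i_0 < \dots < i_q} \Gamma(U_{i_0 \dots i_q}, \Omega^p_{i_0}), \qquad \tC = \bigoplus_{p,q} \tC^{p,q},
\]
graded by $p+q$. Let $\dd$ act componentwise, and for $c \in \tC^{p,q}$ define
\begin{align*}
(\delta c)_{i_0 \dots i_{q+1}} &= g_{i_0i_1}c_{i_1 \dots i_{q+1}} + \sum_{a=1}^{q+1} (-1)^a c_{i_0 \dots \widehat{i_a} \dots i_{q+1}}, \\
(\iota c)_{i_0 \dots i_{q+2}} &= \iota_{\theta_{i_0i_1i_2}} c_{i_2 \dots i_{q+2}} .
\end{align*}
The operators $\dd$, $\delta$, $\iota$ have bidegrees $(1,0)$, $(0,1)$, $(-1,2)$. Finally, put
\[
Dc = \delta c + (-1)^q(\dd - \iota)c, \qquad \sigma c = (-1)^q\, \tau \wedge c .
\]

\begin{lemma} \label{identities}
We have $D^2 = 0$, $D\sigma = -\sigma D$ and $Dt = t(D + \sigma)$.
\end{lemma}

\begin{proof}
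In $(\delta^2c)_{i_0 \dots i_{q+2}}$ all terms cancel as usual, except for
\[
(g_{i_0i_1}g_{i_1i_2} - g_{i_0i_2})\,c_{i_2 \dots i_{q+2}} .
\]
So $\delta^2 = \dd\iota + \iota\dd$ by \eqref{cartan}. Pull-back commutes with $\dd$, so $\delta\dd = \dd\delta$. By \eqref{absorb} we have $\iota^2 = 0$ and
\[
\bigl((\delta\iota - \iota\delta)c\bigr)_{i_0 \dots i_{q+3}} = \bigl(\iota_{\theta_{i_1i_2i_3}} - \iota_{\theta_{i_0i_2i_3}} + \iota_{\theta_{i_0i_1i_3}} - \iota_{\theta_{i_0i_1i_2}}\bigr)c_{i_3 \dots i_{q+3}},
\]
which vanishes because $(\theta_{ijl})$ is a cocycle. Thus $\delta$ anticommutes with $(-1)^q(\dd - \iota)$, and
\[
D^2 = \delta^2 + (\dd - \iota)^2 = \delta^2 - \dd\iota - \iota\dd = 0 .
\]
Multiplication by $\tau$ commutes with $\delta$ and anticommutes with $\dd$ and $\iota$, which gives the second identity. The third holds because $\delta$ and $\iota$ are $A_n$-linear and $\dd t = t\tau$.
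\end{proof}

By Lemma~\ref{identities}, $D$ induces an $A_n$-linear differential on
\[
C = \tC/\sigma\tC .
\]
Apply \eqref{absolute} on the affine sets $U_{i_0 \dots i_q}$. It shows that $\sigma$ induces an injection $\sigma : C \to \tC$ with image $\sigma\tC$, and that
\[
C^{p,q} = \prod_{i_0 < \dots < i_q} \Gamma\bigl(U_{i_0 \dots i_q}, \Omega^p_{U'_{i_0}/T_n}\bigr).
\]
These modules are flat over the Artinian local ring $A_n$, hence free. Modulo $t$ we have $\iota = 0$ and $g_{ij} = 1$. So $\tC/t\tC$ and $C/tC$ are the usual total \v{C}ech complexes of $\Omega^\bullet_{Y_0/k}$ and $\Omega^\bullet_{Y_0/T_0}$.

\begin{proposition} \label{dimension}
We have $h(C) = (n+1)\dim_k \HH^\bullet(Y_0, \Omega^\bullet_{Y_0/T_0})$.
\end{proposition}

\begin{proof}
Choose a graded $A_n$-linear section $s : C \to \tC$ of the projection. Then $Ds - sD$ takes values in $\sigma\tC$, so there is a unique $k$-linear map $\nabla : C \to C$ of degree $0$ with
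\[
\sigma\nabla = Ds - sD .
\]
Lemma~\ref{identities} gives
\[
\sigma D\nabla = -D\sigma\nabla = DsD = \sigma\nabla D, \qquad \sigma\nabla t = t(D + \sigma)s - tsD = \sigma t(\nabla + 1).
\]
Hence $\nabla$ is a chain map with $\nabla t = t(\nabla + 1)$. By its definition, it induces on $H^\bullet(C/tC)$ the connecting homomorphism of \eqref{absolute} for $Y_0 \to T_0$. This is nilpotent by Lemma~\ref{nilpotent}, so Lemma~\ref{free} applies.
\end{proof}

\subsection{Obstructions annihilate Hodge cohomology}

We use Hodge--de Rham degeneration in the following form.

\begin{thm}[{Illusie--Kato--Nakayama \cite[Corollary~7.2]{IKN}; see also \cite[Theorem~1.9]{FFR}}] \label{degeneration}
If $Y_0 \to T_0$ is proper, log smooth and saturated, then
\[
\dim_k \HH^\bullet(Y_0, \Omega^\bullet_{Y_0/T_0}) = \sum_p h(\Omega^p_{Y_0/T_0}).
\]
\end{thm}

\begin{thm} \label{kodaira}
Let $n \geq 1$, let $Y \to T_{n-1}$ be proper, log smooth and saturated, and let $\ob(Y)$ be the obstruction to lifting $Y$ to $T_n$. Then the contraction
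\[
\ob(Y) \ctr - \ : \ H^q(Y_0, \Omega^p_{Y_0/T_0}) \longrightarrow H^{q+2}(Y_0, \Omega^{p-1}_{Y_0/T_0})
\]
is zero for all $p$ and $q$.
\end{thm}

\begin{proof}
Give the complex $C$ of \S\ref{sec:complex} the finite decreasing filtration
\[
G^p = t^nC^{p-1,\bullet} \oplus \bigoplus_{p' \geq p} C^{p',\bullet}, \qquad G^0 = C .
\]
The operators $\delta$ and $\iota$ preserve $G^p$, and $\dd$ maps it into $G^{p+1}$. So the $G^p$ are subcomplexes, and
\[
G^p/G^{p+1} = t^nC^{p-1,\bullet} \oplus \bigl(C^{p,\bullet}/t^nC^{p,\bullet}\bigr)
\]
has differential $\delta - (-1)^q\iota$. Up to shifts, the first summand is a subcomplex isomorphic to the \v{C}ech complex of $\Omega^{p-1}_{Y_0/T_0}$, and the quotient by it is the \v{C}ech complex of $\Omega^p_{Y/T_{n-1}}$. The connecting homomorphism is induced by $\pm\iota$. Up to sign it is therefore the composition
\begin{equation} \label{connecting}
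H^q(Y, \Omega^p_{Y/T_{n-1}}) \xrightarrow{\ \mathrm{res}\ } H^q(Y_0, \Omega^p_{Y_0/T_0}) \xrightarrow{\ \ob(Y) \ctr\ } H^{q+2}(Y_0, \Omega^{p-1}_{Y_0/T_0}).
\end{equation}

By flatness, the $t$-adic filtration of $\Omega^p_{Y/T_{n-1}}$ has $n$ graded pieces, each isomorphic to $\Omega^p_{Y_0/T_0}$. So \eqref{subadditive} gives
\begin{equation} \label{first}
h(\Omega^p_{Y/T_{n-1}}) \leq h(t\,\Omega^p_{Y/T_{n-1}}) + h(\Omega^p_{Y_0/T_0}) \leq n\, h(\Omega^p_{Y_0/T_0}),
\end{equation}
and then
\begin{equation} \label{second}
\begin{aligned}
h(C) \leq \sum_p h(G^p/G^{p+1}) &\leq \sum_p \Bigl(h(\Omega^{p-1}_{Y_0/T_0}) + h(\Omega^p_{Y/T_{n-1}})\Bigr) \\
&\leq (n+1)\sum_p h(\Omega^p_{Y_0/T_0}).
\end{aligned}
\end{equation}
The two ends of \eqref{second} are equal by Proposition~\ref{dimension} and Theorem~\ref{degeneration}. Hence every inequality in \eqref{first} and \eqref{second} is an equality. Equality in the first step of \eqref{first} says that $\mathrm{res}$ is surjective. Equality in the second step of \eqref{second} says that the composition \eqref{connecting} is zero. The theorem follows.
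\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w$ be a weight on $Q$; for $Q = 0$ this is the zero map. Let $n \geq 1$, and let $X$ be a log smooth deformation of $X_0$ over $A_{n-1}^w$. By Proposition~\ref{criterion} it suffices to show that $\ob(X) = 0$.

The weight defines a morphism $T_n \to \Spec(Q \to A_n^w)$ which is the identity on underlying schemes. Let $Y \to T_{n-1}$ be the resulting base change of $X$. By \S\ref{sec:liftings} it is proper, log smooth and saturated, with the same underlying scheme and the same relative differentials as $X$. Local liftings of $X$ and their gluing maps pull back to such data for $Y$, and by \eqref{automorphism} the cocycle $(\theta_{ijl})$ is unchanged. Thus $\ob(X) = \ob(Y)$.

Let $\eta \in H^0(X_0, \omega_{X_0/S_0})$ be nowhere vanishing. Theorem~\ref{kodaira} with $(p,q) = (d,0)$ gives $\ob(X) \ctr \eta = 0$. Since $\theta \mapsto \theta \ctr \eta$ is an isomorphism of sheaves $\Theta_{X_0/S_0} \to \Omega^{d-1}_{X_0/S_0}$, we conclude that $\ob(X) = 0$.
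\end{proof}

\begin{proof}[Proof of Corollary~\ref{torsion}]
A trivialization of $\omega_{X_0/S_0}^{\otimes e}$ defines a finite \'etale cyclic cover $\pi : Z_0 \to X_0$ of degree $e$ on which $\omega_{X_0/S_0}$ becomes trivial. With the pulled back log structure, $Z_0 \to S_0$ satisfies the hypotheses of Theorem~\ref{main}. Let $X$ be a deformation of $X_0$ over $A_{n-1}^w$. \'Etale covers and their morphisms extend uniquely over nilpotent thickenings. So $\pi$ extends to a cover $Z \to X$, and also to the local liftings of $X$, compatibly with the gluing maps. Hence $\pi^*\ob(X) = \ob(Z)$, which is zero by Theorem~\ref{main}. Taking the trace gives $e \cdot \ob(X) = 0$, so $\ob(X) = 0$, and Proposition~\ref{criterion} applies.
\end{proof}

\end{document}
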